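\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\par\bigskip\centerline{\textsc{#1}}\nopagebreak\medskip}
\newcommand{\stmt}[3]{\par\medskip\noindent\textbf{#1}#2.---\ {\itshape #3}\par\medskip}
\newcommand{\pf}[1][Proof]{\par\noindent\textit{#1}.---\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF DRUEL'S THEOREM ON VARIETIES\\
WITH TOTALLY SPLIT TANGENT BUNDLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{Introduction}

Let $X$ be the quotient of a product of simply connected Riemann surfaces by a
discrete group acting freely, properly and factor by factor. The tangent bundles
of the factors descend to $X$, so $T_X$ is a direct sum of line bundles, and all
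the partial sums are integrable. Following work of Beauville ([B]), Druel showed
that among projective varieties there are no other examples ([Dr]):

\stmt{Theorem 1}{}{Let $X$ be a smooth complex projective variety of dimension
$n\ge1$, with $T_X=M_1\oplus\cdots\oplus M_n$ for some line bundles $M_j$. Assume
that $\bigoplus_{j\in J}M_j$ is integrable for every $J\subset\{1,\dots,n\}$.
Then there is an isomorphism from the universal cover $\tilde X$ onto a product
$U_1\times\cdots\times U_n$ of Riemann surfaces which carries each $M_j$ to the
tangent bundle of the $j$-th factor.}

When $X$ is \emph{minimal}, that is, when $K_X$ is nef, he proved more.

\stmt{Theorem 2}{}{If $X$ is minimal, the conclusion of Theorem 1 holds without
the integrability assumption.}

The original proof uses extremal rays, Miyaoka's semipositivity theorem,
Simpson's uniformization theorem, the jump loci of flat line bundles and moduli
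of abelian varieties. Two later results go further and cover K\"ahler manifolds.
Brunella, Pereira and Touzet ([B-P-T]) treat any summand of rank one, through the
theory of the leafwise Poincar\'e metric. The preprint [O] treats two integrable
summands of any rank, by a continuation argument built on Ivashkovich's extension
theorem; for Theorem 2 one must add H\"oring's integrability theorem ([Ho]).

We prove Theorems 1 and 2 without any of these tools. We assume only textbook
material: Hodge theory, linear elliptic equations, resolution of surfaces, and
the theorems of Bertini, Frobenius, Reeb and Ehresmann. As in [B-P-T], we study
one summand $M$ at a time. According to the sign of its degree we obtain a map
from $\tilde X$ to $\PP^1$, to $\CC$ or to the disc, and these $n$ maps are the
components of the isomorphism. There are two simplifications.

If the degree is positive, the leaves of $M$ are rational curves. This is a case
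of the theorem of Miyaoka and Bogomolov--McQuillan ([Mi], [B-M]). We borrow only
the elementary count of sections that makes the leaves algebraic ([Bo], [B-M],
[C-P]). Because $M$ is a direct summand, their rationality then follows from the
index theorem on a surface.

Otherwise, the complement of $M$ is a foliation with a transverse metric of
constant curvature. Such metrics appear in [B-P-T], and are constructed in [T]
from a pseudo-effective conormal bundle. Here the sign of the degree is enough:
we solve one scalar equation and apply Demailly's integration by parts ([De]).
The equation is suggested by that of Hitchin and Simpson ([Hi], [S]) for the
Higgs bundle $M^*\oplus\mathcal O_X$, but a monotone iteration solves it.

\heading{Proof of the Theorems}

There is nothing to prove for curves. Let $X$ be a smooth connected projective
variety of dimension $n\ge2$, let $H$ be a very ample divisor, and let $\omega$ be
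a K\"ahler form of class $c_1(H)$. Up to and including Corollary 2 we fix a
decomposition
\[T_X=M\oplus F\]
with $M$ of rank one, and we put $\deg M=M\cdot H^{n-1}$. The bundle $M$ defines a
regular foliation by curves; $F$ is not assumed integrable. We use the same letters
for the pull-backs to $\tilde X$. Dually $\Omega^1_X=M^*\oplus F^*$, where $M^*$
is the annihilator of $F$ and $F^*$ that of $M$, so that
\[H^{1,1}(X)=H^1(X,M^*)\oplus H^1(X,F^*).\]
If $v$ is a local holomorphic generator of $M$, we write $\theta$ for the
holomorphic $1$-form with $\theta(v)=1$ and $\theta(F)=0$.

\stmt{Lemma 1}{ ([B] Lemma 3.1)}{The class $c_1(M)$ belongs to $H^1(X,M^*)$.
For every $\alpha\in H^1(X,M^*)$ we have $c_1(M)\cdot\alpha=0$; in particular
$c_1(M)^2=0$.}

\pf Let $\theta'=g\theta$ and $v'=v/g$ be other local generators. Contracting
$d\theta'=dg\wedge\theta+g\,d\theta$ with $v'$ gives
\[\frac{dg}{g}=\frac{v(g)}{g}\,\theta+\iota_v\,d\theta-\iota_{v'}\,d\theta'.\]
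Thus the cocycle $dg/g$, which represents $c_1(M)$ up to a nonzero constant, is
cohomologous to a cocycle with values in $M^*$. The second assertion follows
because $\wedge^2M^*=0$.\epf

\stmt{Proposition 1}{}{If $\deg M>0$, every leaf of $M$ is a smooth projective
rational curve.}

\pf Put $\delta=\deg M$, fix $x\in X$ and let $C$ be the leaf through $x$. By
Bertini's theorem, $n-1$ general members of $|H|$ through $x$ cut out a smooth
connected curve $B$, and $M\cdot B=\delta$. Foliate $B\times X$ by the curves
$\{b\}\times L$, where $L$ is a leaf of $M$. The curve
$\Gamma=\{(b,b)\mid b\in B\}$ is nowhere tangent to this foliation. So small discs
in the leaves, centred at the points of $\Gamma$, sweep out a smooth, connected,
locally closed analytic surface $\Sigma$. The normal bundle of $\Gamma$ in
$\Sigma$ is $N=M_{|B}$. Let $Z\subset B\times X$ be the Zariski closure of
$\Sigma$; it is irreducible.

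\smallskip
\emph{The leaf $C$ is compact.} Let $A$ be an ample line bundle on $B\times X$ and
put $a=A\cdot\Gamma$. A nonzero section of $A^k$ on $Z$ remains nonzero on
$\Sigma$, where it vanishes to a finite order $m$ along $\Gamma$. Filtering by this
order, we get for $k\ge1$
\[h^0(Z,A^k)\le\sum_{m\ge0}h^0(\Gamma,A^k\otimes N^{-m})\le(ka+1)^2 .\]
Indeed the $m$-th bundle has degree $ka-m\delta$, so the $m$-th term is at most
$ka+1$, and is zero for $m>ka$. Hence $Z$ is a surface.

Take a regular function vanishing on $Z$ and a regular vector field tangent to the
foliation, both defined on a Zariski open subset of $B\times X$. The derivative of
the function along the field vanishes on $\Sigma$, hence on $Z$. So the ideal of
$Z$ is stable under these fields, and $Z$ is a union of leaves. The fibre $Z_x$ of
$Z\to B$ is therefore a projective curve which is a union of leaves. In a flow box
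it is the product of a disc and a discrete set. Its connected components are thus
smooth compact leaves, and $C$ is one of them.

\smallskip
\emph{The leaf $C$ is rational.} Let $S$ be the minimal resolution of the
normalization of $Z$, with its projections $p\colon S\to B$ and $q\colon S\to X$.
At each of its points $\Sigma$ is a smooth local branch of $Z$, so it lifts
isomorphically to an open subset of $S$. We may thus view $\Gamma$ as a section of
$p$, with
\[\Gamma^2=q^*M\cdot\Gamma=\delta>0.\]
Let $E$ be the connected component of the divisor $p^*x$ that meets $\Gamma$. Then
$E^2=0$, $E\cdot\Gamma=1$, and $q_*E=\mu C$ for some integer $\mu\ge1$. The real
$(1,1)$-class
\[\xi=q^*c_1(M)-\delta\,[E]\]
is orthogonal to $\Gamma$. To see that it is not zero, let $\alpha$ be the
component of $c_1(H)$ in $H^1(X,M^*)$. The map $F^*_{|C}\to\Omega^1_C$ vanishes,
so $\alpha\cdot C=H\cdot C$, and Lemma 1 gives
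$\xi\cdot q^*\alpha=-\delta\mu\,H\cdot C\ne0$. By the Hodge index theorem and
Lemma 1,
\[0>\xi^2=-2\delta\mu\,M\cdot C .\]
Thus $T_C=M_{|C}$ has positive degree, and $C\simeq\PP^1$.\epf

Let us call a \emph{coordinate} for $(M,F)$ a holomorphic map $f$ from $\tilde X$
to a connected Riemann surface $U$ such that $df$ vanishes on $F$ and $f$ maps each
leaf of $M$ in $\tilde X$ isomorphically onto $U$.

\stmt{Corollary 1}{}{If $\deg M>0$ and $F$ is integrable, then $(M,F)$ has a
coordinate with values in $\PP^1$.}

\pf By Reeb's stability theorem ([M-M] \S2.3), a compact simply connected leaf $C$
has arbitrarily small neighbourhoods diffeomorphic to $C\times(\text{ball})$ in
which the leaves are the slices $C\times\{t\}$. By Proposition 1 this applies to
every leaf of $M$. The space $Y$ of leaves is therefore Hausdorff, small
holomorphic transversals give it complex charts, and $X\to Y$ is a proper
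holomorphic submersion with fibre $\PP^1$. The leaves of $F$ are transverse to the
fibres, so by Ehresmann's theorem they trivialize this fibration over the universal
cover $\tilde Y$ (see [B] 4.5). Hence $\tilde X\simeq\PP^1\times\tilde Y$, with $M$
and $F$ tangent to the two factors. The first projection is a coordinate.\epf

We turn to the case $\deg M\le0$. Define $\Delta$ by
$\ii\partial\bar\partial u\wedge\omega^{n-1}=(\Delta u)\,\omega^n$. Up to a
constant factor it is the Laplacian of $\omega$, so its image consists of the
functions of mean zero. For $\lambda>0$ the operator $\lambda-\Delta$ is invertible
on smooth functions, and its inverse preserves inequalities by the maximum
principle.

\stmt{Lemma 2}{ ([K-W])}{Let $g>0$ be a smooth function on $X$ and $r>0$ a
constant. The equation $r+\Delta u=ge^u$ has a smooth real solution.}

\pf Choose constants $a\le b$ with $ge^a\le r\le ge^b$, and put
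$\lambda=e^b\max g$. At each point of $X$ the function $G(t)=\lambda t-ge^t+r$ is
nondecreasing on $[a,b]$, with $G(a)\ge\lambda a$ and $G(b)\le\lambda b$. Set
\[u_0=a,\qquad u_{k+1}=(\lambda-\Delta)^{-1}G(u_k).\]
By induction $a\le u_k\le u_{k+1}\le b$. The limit $u$ is bounded and, by dominated
convergence, solves the equation in the sense of distributions. Since $\Delta u$ is
bounded, $u$ is of class $C^1$, and then smooth by Schauder regularity.\epf

Given a smooth hermitian metric on $M$, write $|v|^2=e^\varphi$ and put
\[\rho=\ii\partial\bar\partial\varphi,\qquad
\eta=\ii e^\varphi\,\theta\wedge\bar\theta,\qquad
\tau=d\theta+\partial\varphi\wedge\theta .\]
A change of generator multiplies $\tau$ and $\theta$ by the same function, and the
forms $\rho$, $\eta$ and $e^\varphi\tau\wedge\bar\tau$ are globally defined. The
form $\rho$ represents $-2\pi c_1(M)$. The form $\eta$ is semipositive with kernel
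$F$, and $\eta^2=0$.

\stmt{Proposition 2}{}{Assume $\deg M\le0$. Put $\varepsilon=0$ if $\deg M=0$ and
$\varepsilon=1$ if $\deg M<0$. Then $M$ has a metric for which
$\rho=\varepsilon\eta$ and $\tau=0$.}

\pf Start with any metric, and write $\rho\wedge\omega^{n-1}=r\,\omega^n$ and
$\eta\wedge\omega^{n-1}=g\,\omega^n$. Then $g>0$, and the mean of $r$ is
$-2\pi\deg M/H^n$. Multiplying the metric by $e^u$ replaces $r$ by $r+\Delta u$ and
$g$ by $ge^u$. A first such change makes $r$ constant. If $\deg M=0$ this constant
is zero. If $\deg M<0$ it is positive, and Lemma 2 provides a second change after
which $r=g$. In both cases the real $(1,1)$-form $\gamma=\rho-\varepsilon\eta$ now
satisfies $\gamma\wedge\omega^{n-1}=0$. The pointwise Hodge--Riemann relations,
which are linear algebra and do not require closed forms, give
\begin{equation}\label{HR}
\gamma^2\wedge\omega^{n-2}=-c\,|\gamma|^2\omega^n,\qquad
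\tau\wedge\bar\tau\wedge\omega^{n-2}=c'\,|\tau|^2\omega^n
\end{equation}
with positive constants $c$ and $c'$.

We have $\partial\eta=\ii\,\tau\wedge e^\varphi\bar\theta$, while
$\bar\partial\tau=\ii\,\rho\wedge\theta$ and
$\bar\partial(e^\varphi\bar\theta)=e^\varphi\bar\tau$. Therefore
\[\ii\partial\bar\partial\eta=\rho\wedge\eta+e^\varphi\tau\wedge\bar\tau .\]
As in [De], we multiply by $\omega^{n-2}$ and apply Stokes' theorem:
\begin{equation}\label{St}
-\int_X\rho\wedge\eta\wedge\omega^{n-2}
=\int_Xe^\varphi\tau\wedge\bar\tau\wedge\omega^{n-2}\ \ge\ 0 .
\end{equation}
Since $\eta^2=0$ and $\rho^2$ is exact (Lemma 1), it follows that
\[\int_X\gamma^2\wedge\omega^{n-2}
=-2\varepsilon\int_X\rho\wedge\eta\wedge\omega^{n-2}\ \ge\ 0 .\]
By \eqref{HR} this forces $\gamma=0$. Then
$\rho\wedge\eta=\varepsilon\eta^2=0$, so both sides of \eqref{St} vanish, and
$\tau=0$ by \eqref{HR}.\epf

\stmt{Corollary 2}{}{If $\deg M\le0$, then $F$ is integrable and $(M,F)$ has a
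coordinate, with values in $\CC$ if $\deg M=0$ and in the unit disc if $\deg M<0$.}

\pf Take the metric of Proposition 2. From $\tau=0$ we get
$\theta\wedge d\theta=0$, so $F$ is integrable. By Frobenius' theorem we can choose
the local generators so that $\theta=dz$. The equation $\tau=0$ becomes
$\partial\varphi\wedge dz=0$; as $\varphi$ is real, it is locally a function of $z$
alone. The equation $\rho=\varepsilon\eta$ becomes
$\varphi_{z\bar z}=\varepsilon e^\varphi$. It says that the metric
$2e^\varphi|dz|^2$, whose area form is $\eta$, has constant curvature
$-\varepsilon$.

Let $U$ be the euclidean plane if $\varepsilon=0$ and the disc of curvature $-1$ if
$\varepsilon=1$, and let $\eta_U$ be its area form. By the above, near each point
of $X$ there is a holomorphic submersion $f$ to $U$ with $f^*\eta_U=\eta$. Any such
$f$ has $\ker df=F$. Two germs at the same point thus differ by a local holomorphic
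isometry of $U$, which extends to a unique global one. So a germ continues along
every path, and we obtain $f\colon\tilde X\to U$ with $f^*\eta_U=\eta$.

Since $X$ is compact, the leaves of $M$ are complete for the metric defined by
$\eta$, in $X$ and hence in $\tilde X$. On each leaf in $\tilde X$ the map $f$ is a
local isometry, hence a covering of $U$, hence an isomorphism.\epf

Suppose from now on that $T_X=M_1\oplus\cdots\oplus M_n$, and put
$F_j=\bigoplus_{k\ne j}M_k$.

\stmt{Lemma 3}{}{Assume that each pair $(M_j,F_j)$ has a coordinate
$f_j\colon\tilde X\to U_j$. Then $f=(f_1,\dots,f_n)$ is an isomorphism from
$\tilde X$ onto $U_1\times\cdots\times U_n$ which carries each $M_j$ to the tangent
bundle of the $j$-th factor.}

\pf The differential of $f$ maps $M_j$ isomorphically onto the tangent bundle of
the $j$-th factor, so $f$ is a local isomorphism. For $t\in U_j$ and
$x\in\tilde X$, let $s_j^t(x)$ be the unique point of the leaf of $M_j$ through $x$
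at which $f_j=t$. It is the end point of the path that starts at $x$, is tangent to
$M_j$, and lifts a smooth path from $f_j(x)$ to $t$. This lift solves an ordinary
differential equation, so $s_j^t(x)$ is continuous in $(t,x)$. The map $s_j^t$
leaves $f_k$ unchanged for $k\ne j$, because $M_j\subset F_k$. Hence, for a fixed
$x_0\in\tilde X$, the formula
\[s(t_1,\dots,t_n)=s_1^{t_1}\circ\cdots\circ s_n^{t_n}(x_0)\]
defines a continuous section of $f$. Its image is open because $f$ is a local
homeomorphism, and closed because it equals $\{x\mid s(f(x))=x\}$. As $\tilde X$ is
connected, $s$ is surjective and $f$ is bijective.\epf

\pf[Proof of Theorem 1] Each $F_j$ is integrable, so each pair $(M_j,F_j)$ has a
coordinate, by Corollary 1 if $\deg M_j>0$ and by Corollary 2 otherwise. Lemma 3
gives the isomorphism.\epf

\pf[Proof of Theorem 2] Suppose that $\deg M_j>0$ for some $j$, and let
$C\simeq\PP^1$ be a leaf of $M_j$ (Proposition 1). For $k\ne j$ the forms in
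$M_k^*$ restrict to zero on $C$, so $M_k\cdot C=0$ by Lemma 1. Then
$K_X\cdot C=-M_j\cdot C=-2$, and $K_X$ is not nef. If $X$ is minimal we therefore
have $\deg M_j\le0$ for every $j$. Corollary 2, which assumes no integrability, and
Lemma 3 give the isomorphism.\epf

\noindent\textbf{Remark} ([B]).---\ In positive degree the complement need not be
integrable, so the hypotheses of Corollary 1 and Theorem 1 cannot be dropped. On
the product of an abelian surface, with linear coordinates $z_1,z_2$, and of
$\PP^1$, with affine coordinate $t$, the fields $\partial_{z_1}+\partial_t$ and
$\partial_{z_2}+t\partial_t$ generate two line bundles whose sum is a complement of
$T_{\PP^1}$. Their bracket $\partial_t$ does not lie in this sum.

\heading{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[B] A. Beauville, \emph{Complex manifolds with split tangent bundle}, in Complex
analysis and algebraic geometry, de Gruyter, 61--70, 2000 (numbering as in
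arXiv:math/9809033).

[B-M] F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in
Foliation theory in algebraic geometry, Springer, 21--51, 2016.

[Bo] J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number
fields}, Publ. Math. IH\'ES, 93, 161--221, 2001.

[B-P-T] M. Brunella, J. V. Pereira, F. Touzet, \emph{K\"ahler manifolds with split
tangent bundle}, Bull. Soc. Math. France, 134, 241--252, 2006.

[C-P] F. Campana, M. P\u{a}un, \emph{Foliations with positive slopes and birational
stability of orbifold cotangent bundles}, Publ. Math. IH\'ES, 129, 1--49, 2019.

[De] J.-P. Demailly, \emph{On the Frobenius integrability of certain holomorphic
$p$-forms}, in Complex geometry (G\"ottingen, 2000), Springer, 93--98, 2002.

[Dr] S. Druel, \emph{Vari\'et\'es alg\'ebriques dont le fibr\'e tangent est
totalement d\'ecompos\'e}, J. reine angew. Math., 522, 161--171, 2000.

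[Hi] N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc.
London Math. Soc., 55, 59--126, 1987.

[Ho] A. H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z.,
256, 465--479, 2007.

[K-W] J. Kazdan, F. Warner, \emph{Curvature functions for compact $2$-manifolds},
Ann. of Math., 99, 14--47, 1974.

[Mi] Y. Miyaoka, \emph{Deformations of a morphism along a foliation and
applications}, Proc. Sympos. Pure Math., 46, Part 1, 245--268, 1987.

[M-M] I. Moerdijk, J. Mr\v{c}un, \emph{Introduction to foliations and Lie
groupoids}, Cambridge University Press, 2003.

[O] OpenAI, \emph{Universal-cover splitting for compact K\"ahler manifolds},
preprint, \texttt{github.com/openai/math}, September 2026.

[S] C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills
theory and applications to uniformization}, J. Amer. Math. Soc., 1, 867--918, 1988.

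[T] F. Touzet, \emph{Uniformisation de l'espace des feuilles de certains
feuilletages de codimension un}, arXiv:1103.4626, 2011.

}
\end{document}
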